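\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\nb}{\nabla^{bl}}
\newcommand{\nm}{\nabla^{\mu}}

\begin{document}

\title[Legendre foliations, torsion and $(\kappa,\mu)$-spaces]{Legendre foliations, torsion and contact metric $(\kappa,\mu)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cappelletti Montano's theorem that a suitable pair of
Legendre foliations with parallel Pang forms determines a family of contact
metric $(\kappa,\mu)$-structures. The proof compares the torsions of two metric
connections, and it treats the Sasakian, non-Sasakian and degenerate cases
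together. We also prove directly that a non-Sasakian $(\kappa,\mu)$-space has a
compatible Sasakian structure if $|I_M|>1$ and a compatible Tanaka--Webster
parallel structure if $|I_M|<1$. No earlier result on $(\kappa,\mu)$-spaces is
used. One hypothesis of the theorem turns out to be redundant.
\end{abstract}

\maketitle

\section{Introduction}

Following Blair, Koufogiorgos and Papantoniou \cite{BKP}, one says that a
contact metric manifold $(M,\varphi,\xi,\eta,g)$ is a
\emph{$(\kappa,\mu)$-space} when
\begin{equation}\label{km}
R_{XY}\xi=\kappa\bigl(\eta(Y)X-\eta(X)Y\bigr)+\mu\bigl(\eta(Y)hX-\eta(X)hY\bigr),
\end{equation}
where $\kappa,\mu$ are constants and $h=\frac12\mathcal L_\xi\varphi$. In the
non-Sasakian case $\kappa<1$, and the eigenbundles $\D(\pm\lambda)$ of $h$,
with $\lambda=\sqrt{1-\kappa}$, are tangent to two Legendre foliations. Boeckx
\cite{B00} classified these spaces locally, up to $\D$-homothety, by the
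dimension and the number
\[
I_M=\frac{1-\mu/2}{\sqrt{1-\kappa}}.
\]

Cappelletti Montano \cite{CM09} showed that the position of $I_M$ relative to
$\pm1$ records the signs of the Pang forms of the two foliations. His main
theorem \cite[Theorems 3.3 and 3.4]{CM09} goes in the opposite direction: it
builds $(\kappa,\mu)$-structures from a contact form and two Legendre
foliations. From it he deduced that a $(\kappa,\mu)$-space carries, with the
same contact form, a Sasakian structure when $|I_M|>1$ and a Tanaka--Webster
parallel one when $|I_M|<1$. His proof makes separate constructions in the
non-degenerate and degenerate cases, and computes the Nijenhuis tensor in the
Sasakian case. To reach \eqref{km} it uses a lemma from \cite{CM10} and a
characterization whose essential part is the following.

\begin{theorem}[\cite{CD08}]\label{old}
A contact metric manifold which is not K-contact is a $(\kappa,\mu)$-space if
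it has two orthogonal Legendre foliations whose bi-Legendrian connection makes
$\varphi$ and $h$ parallel.
\end{theorem}

Theorem \ref{old} rests in turn on the theorem of Boeckx and Cho \cite{BC05} on
contact metric manifolds with $\eta$-parallel $h$. The Tanaka--Webster
statement relies on a second theorem of theirs \cite{BC08}. Later papers
returned to the Sasakian statement. An explicit formula for the structure is
given in \cite{CD10}, and in \cite{CCM} its normality is checked by a long
computation from the formulas of \cite{BKP}. The corresponding structure on the
space of Reeb orbits is studied in \cite{LL}, using homogeneity and the full
curvature tensor, and in \cite{ABK} in the compact regular case.

In this note we prove the theorem of \cite{CM09} and its two consequences
without any of these results. The hypotheses of the theorem say that one
operator $A$, a component of the torsion of the bi-Legendrian connection, is
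parallel and has scalar square. Rescaling $A$ gives $\varphi$. The
bi-Legendrian connection is then metric and has the same torsion as an explicit
metric connection $\nm$, so the two coincide. Hence $\nabla\xi$ is
$\nm$-parallel, and \eqref{km} follows from the definition of curvature. This
is the proof of Theorem \ref{main}; it needs only the short computations in
Lemmas \ref{identity} and \ref{dictionary}. Lemma \ref{identity}, read
backwards, also shows that every non-Sasakian $(\kappa,\mu)$-space satisfies
the hypotheses. At the end we show that the hypothesis on the Libermann
operators holds automatically.

Several ingredients are borrowed. The structures we obtain are those of
\cite{CM09}, and the formula by which we define $\varphi$ occurs there in the
course of the proof. On a $(\kappa,\mu)$-space, $\nm$ is the connection of
Boeckx's homogeneous structure \cite{B99} and the bi-Legendrian connection of
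\cite{CD08}. Lemma \ref{converse} restates the formulas of \cite{BKP} for
$h^2$, $\nabla\varphi$ and $\nabla h$; our proof of it uses the eigenbundles of
$\varphi h$, which were studied in \cite{CMbi}. A metric connection is also
recovered from its torsion in \cite{LL}, where the argument then ends with an
appeal to \cite{BC05}.

\section{Preliminaries}

Manifolds are smooth and connected. Our conventions are
$R_{XY}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$2d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$.

\subsection{Contact geometry}

Let $\eta$ be a contact form on $M^{2n+1}$, with Reeb field $\xi$ and contact
distribution $\D=\ker\eta$. A \emph{compatible contact metric structure}
consists of a Riemannian metric $g$ and an endomorphism field $\varphi$ with
\[
\varphi^2=-I+\eta\otimes\xi,\qquad \eta=g(\cdot,\xi),\qquad
d\eta=g(\cdot,\varphi\,\cdot).
\]
Let $\nabla$ be the Levi-Civita connection. We take two facts from the textbook
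\cite[Chapters 6 and 7]{Blair}. First, $h$ is symmetric, $h\xi=0$,
$h\varphi=-\varphi h$, and
\[
\nabla\xi=-B,\qquad\text{where } B:=\varphi+\varphi h .
\]
Second, the structure is Sasakian if and only if
$R_{XY}\xi=\eta(Y)X-\eta(X)Y$. By the first fact, $\varphi h$ is symmetric and
\begin{equation}\label{B}
B^2=\varphi^2+h^2,\qquad B\varphi-\varphi B=2h .
\end{equation}

For any real number $\mu$ define a connection by
\begin{equation}\label{conn}
\nm_XY=\nabla_XY+\eta(Y)BX-g(BX,Y)\xi+\tfrac{\mu}{2}\eta(X)\varphi Y .
\end{equation}
Since $\nm_X-\nabla_X$ is skew-symmetric and sends $\xi$ to $BX$, the tensors
$g$, $\xi$, $\eta$ and $\varphi^2$ are $\nm$-parallel. Skew-symmetrizing
\eqref{conn} gives the torsion
\begin{equation}\label{Tmu}
T^\mu(X,Y)=2d\eta(X,Y)\xi+\eta(Y)A_\mu X-\eta(X)A_\mu Y,\qquad
A_\mu:=B-\tfrac{\mu}{2}\varphi .
\end{equation}
For $\mu=2$, \eqref{conn} is the definition of the generalized Tanaka--Webster
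connection \cite{Tanno}. The structure is called \emph{Tanaka--Webster
parallel} if that connection has parallel torsion and curvature \cite{BC08}.

\subsection{Legendre foliations}

A \emph{Legendre foliation} is a foliation with $n$-dimensional leaves tangent
to $\D$; the form $d\eta$ vanishes on its leaves. A \emph{bi-Legendrian
structure} is a pair $(\F_1,\F_2)$ of Legendre foliations whose tangent bundles
satisfy $\D=L_1\oplus L_2$. Then $d\eta$ pairs $L_1$ and $L_2$
non-degenerately.

The \emph{Pang form} \cite{Pang} of $\F_i$ is the symmetric form
$\Pi_i(X,X')=2d\eta([\xi,X],X')$ on $L_i$. The foliation is called
non-degenerate, positive definite or negative definite when $\Pi_i$ is so, and
\emph{flat} when $\Pi_i=0$. If $\F_i$ is non-degenerate, its \emph{Libermann
operator} \cite{Lib} $\Lambda_i\colon TM\to L_i$ is defined by
$\Pi_i(\Lambda_iZ,X)=d\eta(Z,X)$ for $X\in L_i$. One writes $\overline\Pi_i$
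for $\Pi_i$ on $L_i$, and for $\Pi_i(\Lambda_i\cdot,\Lambda_i\cdot)$ on the
other summand of $\D$.

Define an endomorphism field $A$ by
\[
A\xi=0,\qquad AX=[\xi,X]_{L_2},\qquad AY=[\xi,Y]_{L_1}
\qquad (X\in\Gamma(L_1),\ Y\in\Gamma(L_2)),
\]
where subscripts denote components in $TM=L_1\oplus L_2\oplus\mathbb R\xi$.
As $d\eta$ vanishes on each $L_i$,
\begin{equation}\label{Pi}
\Pi:=2d\eta(A\,\cdot,\cdot)=\Pi_1\oplus\Pi_2\oplus0 .
\end{equation}
So $\F_i$ is flat exactly when $A|_{L_i}=0$, and non-degenerate exactly when
$A$ maps $L_i$ isomorphically onto the other summand.

The \emph{bi-Legendrian connection} \cite{CM05} is the unique connection $\nb$
which preserves $L_1$ and $L_2$, makes $\xi$ and $d\eta$ parallel, and has
torsion satisfying
\[
T^{bl}(X,Y)=2d\eta(X,Y)\xi\quad(X\in L_1,\ Y\in L_2),\qquad
T^{bl}(\cdot,\xi)=A .
\]
It makes $\eta$ parallel too. For $X,X'\in L_1$, integrability gives
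$T^{bl}(X,X')\in L_1$. Since $d\eta$ is closed and parallel, the cyclic sum of
$d\eta(T^{bl}(X,X'),Y)$ vanishes, and for $Y\in L_2$ its other two terms are
zero. Thus $T^{bl}$ vanishes on $L_1\times L_1$, and likewise on
$L_2\times L_2$. Therefore, for all $X$ and $Y$,
\begin{equation}\label{Tbl}
T^{bl}(X,Y)=2d\eta(X,Y)\xi+\eta(Y)AX-\eta(X)AY .
\end{equation}

\section{The main results}

We first rewrite the nullity condition in terms of $\nm$.

\begin{lemma}\label{identity}
On a contact metric manifold, \eqref{km} is equivalent to
\begin{equation}\label{codazzi}
(\nm_YB)X-(\nm_XB)Y=\eta(Y)NX-\eta(X)NY,
\end{equation}
where $N:=B^2-\kappa\varphi^2=h^2+(1-\kappa)\varphi^2$.
\end{lemma}

\begin{proof}
By definition, $R_{XY}\xi=\nabla_Y(BX)-\nabla_X(BY)+B[X,Y]$. By \eqref{conn}
and \eqref{Tmu},
\begin{align*}
\nabla_X(BY)&=\nm_X(BY)+g(BX,BY)\xi-\tfrac{\mu}{2}\eta(X)\varphi BY,\\
B[X,Y]&=B\nm_XY-B\nm_YX-\eta(Y)BA_\mu X+\eta(X)BA_\mu Y .
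\end{align*}
Since $-\frac{\mu}{2}\varphi B-BA_\mu=\mu h-B^2$ by \eqref{B}, substitution
gives
\[
R_{XY}\xi=(\nm_YB)X-(\nm_XB)Y+\eta(Y)(\mu h-B^2)X-\eta(X)(\mu h-B^2)Y .
\]
Now subtract the right side of \eqref{km}, which can be written as
$\eta(Y)(\mu h-\kappa\varphi^2)X-\eta(X)(\mu h-\kappa\varphi^2)Y$.
\end{proof}

In particular, \eqref{km} holds whenever $\nm B=0$ and $N=0$. This is all that
the existence theorem requires. The applications to a given
$(\kappa,\mu)$-space need the converse.

\begin{lemma}[cf.\ \cite{BKP}]\label{converse}
A non-Sasakian $(\kappa,\mu)$-space satisfies $\kappa<1$,
$h^2=(\kappa-1)\varphi^2$ and $\nm\varphi=\nm h=0$.
\end{lemma}

\begin{proof}
Put $\sigma=\varphi h$, and write $\varphi_X$, $\sigma_X$, $B_X$ for the
derivatives of $\varphi$, $\sigma$, $B$ under $\nm_X$. These operators kill
$\xi$ and take values in $\D$. The first two are the skew-symmetric and
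symmetric parts of the third.

Setting $Y=\xi$ in \eqref{codazzi} gives $B_\xi=N$. As $N$ is symmetric,
$\varphi_\xi=0$ and $\sigma_\xi=N$. Differentiating
$\varphi\sigma=-\sigma\varphi$ along $\xi$ shows that $N$ anticommutes with
$\varphi$. It also commutes with $\varphi$, so $N=0$. Thus
$h^2=(\kappa-1)\varphi^2$ and $\kappa\le1$. Equality would give $h=0$ and a
Sasakian structure, so $\kappa<1$. Moreover, \eqref{codazzi} now reads
\[
B_XY=B_YX .
\]
The squares $\varphi^2$, $\sigma^2=(\kappa-1)\varphi^2$ and
$B^2=\kappa\varphi^2$ are parallel. Hence $\varphi_X$, $\sigma_X$, $B_X$
anticommute with $\varphi$, $\sigma$, $B$ respectively.

The bundle $\D$ is the orthogonal sum of the eigenbundles of $\sigma$ for
$\pm\sqrt{1-\kappa}$. Let $E$ be either of them and $E'$ the other. Both
$\varphi$ and $\sigma_X$ anticommute with $\sigma$, so they \emph{switch} $E$
and $E'$, that is, map each into the other. For $X,Y,Z\in E$, the form
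\[
g(\varphi_XY,Z)=g(B_XY,Z)
\]
is therefore symmetric in $X,Y$ and skew in $Y,Z$, and so it vanishes. Thus,
for $X\in E$, the operator $\varphi_X$ maps $E$ into $E'$. Since it
anticommutes with $\varphi$, it also maps $E'$ into $E$. Hence $B_X$ switches
$E$ and $E'$ for $X\in E$, and by symmetry for $X\in E'$.

For $X\in E$ and $Y\in E'$ we get $B_XY=B_YX\in E\cap E'=0$. So the kernel of
$B_X$ contains $E'$. Being $B$-invariant, it also contains
$BY-\sigma Y=\varphi Y$ for all $Y\in E'$, and hence contains $E$. Therefore
$B_X=0$ for $X$ in either eigenbundle, while $B_\xi=N=0$. It follows that
$\varphi$, $\sigma$ and $h=-\varphi\sigma$ are parallel.
\end{proof}

The description of the two foliations can now be read from the torsion.

\begin{theorem}[{\cite[Theorem 3.1]{CM09}}, \cite{CD08}]\label{classes}
On a non-Sasakian $(\kappa,\mu)$-space, the bundles $L_1=\D(\lambda)$ and
$L_2=\D(-\lambda)$ define a bi-Legendrian structure with $\nb=\nm$. With
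$a_0=2\lambda(I_M+1)$ and $b_0=2\lambda(I_M-1)$,
\[
\Pi_1=a_0\,g|_{L_1},\qquad \Pi_2=b_0\,g|_{L_2},\qquad
A^2|_{\D}=-\tfrac14a_0b_0\,I .
\]
In particular, both Pang forms are parallel, and exactly one of the following
holds:
\[
\begin{array}{llll}
 & \F_1 & \F_2 & \\[2pt]
\mathrm{(I)}&\text{positive definite}&\text{positive definite}&I_M>1,\\
\mathrm{(II)}&\text{positive definite}&\text{negative definite}&|I_M|<1,\\
\mathrm{(III)}&\text{negative definite}&\text{negative definite}&I_M<-1,\\
\mathrm{(IV)}&\text{positive definite}&\text{flat}&I_M=1,\\
\mathrm{(V)}&\text{flat}&\text{negative definite}&I_M=-1.
\end{array}
\]
\end{theorem}

\begin{proof}
By Lemma \ref{converse}, $\D=L_1\oplus L_2$, and $\nm$ preserves $L_1$, $L_2$
and $d\eta$. The two bundles are orthogonal and switched by $\varphi$, so they
have rank $n$ and $d\eta$ vanishes on each. By \eqref{Tmu} the torsion vanishes
on $L_i\times L_i$, so the parallel bundle $L_i$ is integrable.

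The operator $A_\mu=(1-\frac{\mu}{2})\varphi+\varphi h$ equals
$\frac{a_0}{2}\varphi$ on $L_1$ and $\frac{b_0}{2}\varphi$ on $L_2$. By
\eqref{Tmu}, $[\xi,Z]=\nm_\xi Z+A_\mu Z$, and taking components gives
$A=A_\mu$. Thus $\nm$ has the defining properties of $\nb$, and $A^2$ is as
stated. The Pang forms are obtained from \eqref{Pi}.
\end{proof}

We turn to the existence theorem. Its hypotheses have a simple meaning in terms
of $A$.

\begin{lemma}\label{dictionary}
The Pang forms of a bi-Legendrian structure are both $\nb$-parallel if and only
if $\nb A=0$. If both foliations are non-degenerate and $t\in\mathbb R$, then
the condition
\begin{equation}\label{lib}
\overline\Pi_1=t\,\overline\Pi_2\ \text{ on }L_1,\qquad
\overline\Pi_2=t\,\overline\Pi_1\ \text{ on }L_2
\end{equation}
is equivalent to $A^2|_\D=-\frac t4I$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{Pi}, because $d\eta$ is parallel and is
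non-degenerate on $\D$. Also by \eqref{Pi},
\begin{equation}\label{skew}
\Pi(AZ,AZ')=2d\eta(A^2Z,AZ')=-\Pi(Z',A^2Z).
\end{equation}
In the non-degenerate case $L_1=AL_2$, and \eqref{Pi} gives
$\Lambda_2AY=\frac12Y$ for $Y\in L_2$. Evaluated on $AY$ and $AY'$, the first
equation of \eqref{lib} therefore becomes
$-\Pi_2(Y',A^2Y)=\frac t4\Pi_2(Y',Y)$. This says that $A^2=-\frac t4I$ on
$L_2$. The second equation says the same on $L_1$.
\end{proof}

\begin{theorem}[{\cite[Theorems 3.3 and 3.4]{CM09}}]\label{main}
Let $(\F_1,\F_2)$ be a bi-Legendrian structure on $(M,\eta)$ with
$\nb\Pi_1=\nb\Pi_2=0$. Suppose that the foliations and two real numbers $a,b$
satisfy one of the following:
\[
\begin{array}{llll}
 & \F_1 & \F_2 & \\[2pt]
\mathrm{(I)}&\text{positive definite}&\text{positive definite}&a>0,\ b>0,\\
\mathrm{(II)}&\text{positive definite}&\text{negative definite}&a>0,\ b<0,\\
\mathrm{(III)}&\text{negative definite}&\text{negative definite}&a<0,\ b<0,\\
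\mathrm{(IV)}&\text{positive definite}&\text{flat}&a>0,\ b=0,\\
\mathrm{(V)}&\text{flat}&\text{negative definite}&a=0,\ b<0.
\end{array}
\]
In cases {\rm(I)--(III)} suppose also that \eqref{lib} holds with $t=ab$. Then
$(M,\eta)$ has a compatible contact metric structure satisfying \eqref{km} with
\begin{equation}\label{constants}
\kappa=1-\frac{(a-b)^2}{16},\qquad \mu=2-\frac{a+b}{2}.
\end{equation}
If $a=b$, the structure is Sasakian. If $a\ne b$, it is not Sasakian, and $L_1$
and $L_2$ are the eigenbundles of $h$ for $\frac{a-b}{4}$ and $\frac{b-a}{4}$.
\end{theorem}

\begin{proof}
By Lemma \ref{dictionary}, $A$ is parallel. In every case
$A^2|_\D=-\frac{ab}{4}I$: in (I)--(III) by the same lemma, and in (IV) and (V)
because $A$ kills one summand of $\D$ and maps the other into it. The
conclusion is symmetric in $(\F_1,a)$ and $(\F_2,b)$. After exchanging them in
case (V), we may therefore assume that $a\neq0$ and that $\frac1a\Pi_1$ is
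positive definite.

Then $A\colon L_1\to L_2$ is an isomorphism, so there is a unique $\varphi$
with
\[
\varphi|_{L_1}=\tfrac2aA|_{L_1},\qquad \varphi^2|_\D=-I,\qquad \varphi\xi=0 .
\]
For $X\in L_1$ we have $A\varphi X=\frac2aA^2X=-\frac b2X$. Hence
\begin{equation}\label{Aphi}
A=\tfrac a2\varphi\ \text{ on }L_1,\qquad A=\tfrac b2\varphi\ \text{ on }L_2 .
\end{equation}
Put $g=d\eta(\varphi\,\cdot,\cdot)+\eta\otimes\eta$. The bundles $L_1$, $L_2$,
$\mathbb R\xi$ are mutually orthogonal for $g$. For $X,X'\in L_1$ we have
$g(X,X')=\frac1a\Pi_1(X,X')$ and $g(\varphi X,\varphi X')=g(X',X)$. So $g$ is a
Riemannian metric, and
$g(Z,\varphi Z')=d\eta(\varphi^2Z',Z)=d\eta(Z,Z')$ for all $Z,Z'$. Thus
$(\varphi,\xi,\eta,g)$ is a contact metric structure. Both $\varphi$ and $g$
are $\nb$-parallel, since they are built from parallel tensors and subbundles.

By \eqref{Tbl}, $[\xi,Z]=\nb_\xi Z+AZ$. As $\nb\varphi=0$, this gives
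$2h=A\varphi-\varphi A$, and so, by \eqref{Aphi},
\begin{equation}\label{h}
h=\tfrac{a-b}{4}I\ \text{ on }L_1,\qquad h=\tfrac{b-a}{4}I\ \text{ on }L_2 .
\end{equation}
In particular $h$ and $B$ are $\nb$-parallel.

Define $\kappa$ and $\mu$ by \eqref{constants}. By \eqref{Aphi} and \eqref{h},
\[
A=\tfrac{a+b}{4}\varphi+\varphi h=A_\mu,\qquad N=h^2+(1-\kappa)\varphi^2=0 .
\]
Comparing \eqref{Tbl} with \eqref{Tmu}, we see that the metric connections
$\nb$ and $\nm$ have the same torsion. Hence they are equal, and $\nm B=0$.
Both sides of \eqref{codazzi} vanish, so \eqref{km} holds by Lemma
\ref{identity}.

If $a=b$, then $\kappa=1$ and $h=0$, and \eqref{km} is the Sasakian condition.
If $a\ne b$, the remaining assertions follow from \eqref{h}, since $h=0$ on a
Sasakian manifold.
\end{proof}

\begin{remark}
Cases (IV) and (V) are \cite[Theorem 3.4]{CM09}, whose parameter is $c=a+b$.
The restriction $|c|\le4$ made there is not needed.
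\end{remark}

\begin{corollary}\label{family}
Let $M$ be a non-Sasakian $(\kappa,\mu)$-space. Let $a$ and $b$ have the same
signs (positive, negative or zero) as $I_M+1$ and $I_M-1$, and let
$ab=(2-\mu)^2-4(1-\kappa)$. Then Theorem \ref{main} applies to
$(\D(\lambda),\D(-\lambda))$, and gives a compatible
$\bigl(1-\frac{(a-b)^2}{16},\,2-\frac{a+b}{2}\bigr)$-structure. If $a\ne b$,
this structure lies in the same class {\rm(I)--(V)} as the given one.
\end{corollary}

\begin{proof}
Since $ab=a_0b_0$, the hypotheses hold by Theorem \ref{classes} and Lemma
\ref{dictionary}. The class depends only on the unordered pair of foliations,
which has not changed.
\end{proof}

The hypotheses of Theorem \ref{main} involve $a$ and $b$ only through their
signs and their product. We may therefore always arrange that $|a|=|b|$. This
gives the next two results.

\begin{corollary}\label{sasaki}
In cases {\rm(I)} and {\rm(III)} of Theorem \ref{main}, $(M,\eta)$ has a
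compatible Sasakian structure. In particular, this is true of every
$(\kappa,\mu)$-space with $|I_M|>1$.
\end{corollary}

\begin{proof}
Take $a=b$. The second assertion follows by Corollary \ref{family}.
\end{proof}

\begin{remark}
On a compact Sasakian manifold of dimension $2n+1$, the Betti number $b_p$ is
even for odd $p\le n$ \cite{BG,Fuj}. So the same holds for compact
$(\kappa,\mu)$-spaces with $|I_M|>1$. The range $1\le p\le 2n$ in the preprint
version of \cite[Corollary 3.8]{CM09} is too large. Indeed, the tangent sphere
bundle of a round $3$-sphere of curvature $c\ne1$ has $I_M=(1+c)/|1-c|>1$
\cite{B00}, but it is diffeomorphic to $S^3\times S^2$ and has $b_2=1$.
\end{remark}

Below we use the first Bianchi identity for $\nb$ \cite[Chapter III]{KN}. When
$A$ is parallel, so is $T^{bl}$ by \eqref{Tbl}, and the identity reads
\begin{equation}\label{bianchi}
\sum_{\mathrm{cyc}}R^{bl}_{XY}Z=\sum_{\mathrm{cyc}}T^{bl}\bigl(T^{bl}(X,Y),Z\bigr).
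\end{equation}

\begin{corollary}\label{TW}
In case {\rm(II)} of Theorem \ref{main}, $(M,\eta)$ has a compatible
Tanaka--Webster parallel structure. In particular, this is true of every
$(\kappa,\mu)$-space with $|I_M|<1$.
\end{corollary}

\begin{proof}
Take $a=-b$. Then $\mu=2$, so $\nb=\nm$ is the Tanaka--Webster connection of
the new structure, and its torsion is parallel. Fix a vector $W$ and put
$K=\nb_WR^{bl}$. Each $K_{XY}$ is skew-symmetric, kills $\xi$, preserves $L_1$
and $L_2$, and commutes with $\varphi$. In particular, it is zero as soon as it
vanishes on $L_1$ or on $L_2$.

The right side of \eqref{bianchi} is parallel, so
$\sum_{\mathrm{cyc}}K_{XY}Z=0$. Thus $K$ has the symmetries of a Riemannian
curvature tensor, including pair symmetry. For $X,X'\in L_1$ and $Y\in L_2$,
\[
K_{XX'}Y=-K_{X'Y}X-K_{YX}X'\in L_1\cap L_2=0,
\]
so $K_{XX'}=0$. For arbitrary $U,V$ it follows that
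$g(K_{UV}X,X')=g(K_{XX'}U,V)=0$. Hence $K_{UV}$ vanishes on $L_1$, and $K=0$.
The second assertion follows by Corollary \ref{family}.
\end{proof}

We close with an addition which is not needed above. It shows that condition
\eqref{lib} only fixes the product $ab$, and places no restriction on the
foliations.

\begin{proposition}\label{automatic}
Suppose that a bi-Legendrian structure has parallel Pang forms and that $\F_1$
is definite. Then $A^2|_\D=-\frac t4I$ for a constant $t$, and $\F_2$ is
definite or flat. Consequently, $(M,\eta)$ has a compatible non-Sasakian
$(\kappa,\mu)$-structure if and only if it has a bi-Legendrian structure with
parallel Pang forms, at least one of which is definite.
\end{proposition}

\begin{proof}
Apply \eqref{bianchi} to $X$, $X'$ and $AV$, where $X,X',V\in L_1$. By
\eqref{Pi} and \eqref{Tbl}, its $L_2$-component is
\[
R^{bl}_{XX'}AV=\Pi_1(X',V)AX-\Pi_1(X,V)AX' .
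\]
The parallel operator $A$ commutes with the curvature and is injective on
$L_1$. Therefore $R^{bl}_{XX'}V=\Pi_1(X',V)X-\Pi_1(X,V)X'$. These operators
span $\mathfrak{so}(L_1,\Pi_1)$, which acts irreducibly on each fibre of $L_1$.
The operator $A^2|_{L_1}$ commutes with them and is $\Pi_1$-symmetric by
\eqref{skew}. So it equals $-\frac t4I$, and $t$ is constant because $A$ is
parallel. The same formula holds on $L_2=AL_1$. Finally, \eqref{skew} gives
$\Pi_2(AX,AX')=\frac t4\Pi_1(X,X')$, so $\F_2$ is definite or flat.

Choose $a$ with the sign of $\Pi_1$ and with $a^2\ne t$, and put $b=t/a$. Up to
the order of the foliations, Theorem \ref{main} applies, with $a\neq b$. The
converse is Theorem \ref{classes}.
\end{proof}

\end{document}
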